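\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\def\IN{\mathbb{N}}
\def\Baire{\IN^\IN}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\SS{\mathcal{S}}
\def\Cp{\widehat{\CC}}
\def\Cpt{\widehat{\CC}_{\mathrm t}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\mimp{\twoheadrightarrow}
\def\prefix{\sqsubseteq}
\def\dom{\mathrm{dom}}
\def\cl{\mathrm{cl}}
\def\Th{\mathrm{Th}}
\def\leqT{\leq_{\mathrm T}}
\def\nleqT{\not\leq_{\mathrm T}}
\def\leqW{\leq_{\mathrm W}}
\def\E{\mathsf{E}}
\def\MLR{\mathsf{MLR}}
\def\ALL{\mathsf{ALL}}
\def\KEY{\mathsf{KEY}}
\def\REST{\mathsf{REST}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Implications in the continuous Weihrauch lattices]
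{The parallelized continuous Weihrauch lattice is neither Brouwer nor Heyting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higuchi and Pauly determined which of the standard variants of the Weihrauch lattice are Brouwer algebras or Heyting algebras, up to three open cases that concern continuous reducibility. We complete their classification. The finitely parallelized continuous Weihrauch lattice is not a Brouwer algebra, and the parallelized one is neither a Brouwer algebra nor a Heyting algebra. We also study the multiplicative implication with which Brattka and Gherardi obtained a Brouwer algebra in the computable setting. Its relativizations approximate a continuous implication from above, and we exhibit two problems for which they decrease strictly with every Turing jump. In particular, completion does not restore the Brouwer property in the continuous setting. All counterexamples are total Borel problems below Martin-L\"of randomness. Finally, we prove that the continuous lattice and its finitely parallelized version, which are Heyting algebras, have Jankov logic as their theory and contain intervals whose theory is exactly intuitionistic logic.
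\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weihrauch reducibility compares problems by asking whether one call to one of them suffices to solve the other; see \cite{BGP21} for a survey. Its topological version permits continuous reductions in place of computable ones. Since problems can be read as theorems, Brattka and Gherardi \cite{BG11} asked early on whether the resulting degrees form a Brouwer algebra, and thus an algebra of intuitionistic truth values.

Higuchi and Pauly \cite{HP13} studied this question and its dual for the computable and the continuous lattice and for their quotients under finite and countable parallelization. They proved that none of their computable lattices is a Brouwer algebra or a Heyting algebra, whereas the continuous lattice is a Heyting algebra. Three cases remained open, all on the continuous side. We are not aware of any later solution.

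We answer both questions for all these continuous lattices, and hence settle the three cases. Table~\ref{tab:results} shows the outcome. The bold entries are the contribution of this article. We claim no novelty for the others, but we include short arguments that derive them from Fact~\ref{fact:lattices} and from our examples.

\begin{table}[htb]
\begin{tabular}{llccc}
lattice & continuous degrees & Brouwer & Heyting & theory\\\hline
$\CC$ & all & no & yes & {\bf Jankov logic}\\
$\CC^*$ & finitely parallelizable & {\bf no} & yes & {\bf Jankov logic}\\
$\Cp$ & parallelizable & {\bf no} & {\bf no} & --\\
$\Cpt$ & complete and parallelizable & {\bf no} & {\bf no} & --
\end{tabular}
\medskip
\caption{The continuous Weihrauch lattices}
\label{tab:results}
\end{table}

The last row is motivated by the closest later work. Brattka and Gherardi \cite{BG20} showed that the computable Weihrauch lattice becomes a Brouwer algebra if parallelization is preceded by completion. Their key idea is that a complete and parallelizable problem $g$ can be evaluated, in one call, on all instances that are computable from the input. A second problem, the multiplicative implication $g\mimp f$, then supplies the G\"odel number of the relevant instance and a way to turn its solution into a solution for $f$. A similar idea appears in \cite{NP18}. It is noted in \cite{BG20} that the construction has no obvious topological counterpart, but the continuous lattices are not studied there.

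We apply this idea relative to every oracle $z$. The resulting implications $g\mimp_z f$ are coinitial among all $h$ such that $f$ is continuously reducible to $g\times h$. Hence a least such $h$ exists if and only if their degrees stabilize on a Turing cone. In our counterexample, larger oracles give access to further parts of $g$. We let $f$ consist of continuum many independent tasks, indexed by points $y$, and we let $g$ solve task $y$ only on inputs that compute the Turing jump $y'$. The computable counterexamples in \cite{HP13} also hide information from a given reduction. In the continuous setting a single hidden value is just another oracle, so the tasks must remain independent relative to all oracles and under countable parallelization.

We obtain such tasks from the problem of avoiding computably enumerable slaloms. Their independence is proved by bushy tree forcing, a method that goes back to Kumabe \cite{KL09,AKLS04,KM17}. The use of widely separated scales is familiar from the work of Goldstern and Shelah \cite{GS93} on cardinal invariants. The same tasks show that $\Cp$ is not a Heyting algebra. They also let us determine the logic of $\CC$ and $\CC^*$, by a method that is dual to the use of irreducible elements in the Medvedev lattice \cite{Skv88,Sor91}.

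Section~\ref{sec:lattices} introduces the four lattices, and section~\ref{sec:implications} treats the relativized implications. In section~\ref{sec:slaloms} we study the slalom problems. Sections~\ref{sec:Brouwer} and \ref{sec:Heyting} contain the negative entries of Table~\ref{tab:results}, and section~\ref{sec:logic} deals with its last column.

\section{Continuous Weihrauch Lattices}
\label{sec:lattices}

Every Weihrauch degree has a representative on Baire space. Hence a {\em problem} will be a multi-valued map $f:\In\Baire\mto\Baire$ with non-empty domain. The points $p\in\dom(f)$ are its {\em instances}. We use $\langle\,\rangle$ for the usual computable tupling functions, $\prefix$ for the prefix relation, $p|_n$ for the prefix of length $n$, and juxtaposition for concatenation. By $(\varphi_k)_k$ we denote a G\"odel numbering of the partial computable functions on $\Baire$, and by $(\Phi_e)_e$ one of the oracle machines.

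\begin{definition}[Reducibility]
For $z\in\Baire$ we write $f\leq^z g$ if there are $z$--computable $H,K:\In\Baire\to\Baire$ such that for every $p\in\dom(f)$ we have $K(p)\in\dom(g)$ and $H\langle p,q\rangle\in f(p)$ for all $q\in g(K(p))$. We write $f\leqW g$ if this holds for a computable $z$, and $f\leq g$ if it holds for some $z$.
\end{definition}

Thus $\leq$ is {\em continuous Weihrauch reducibility}, and the symbols $\equiv$ and $<$ refer to it. We recall the algebraic operations, each with its natural domain:
\begin{enumerate}
\item $(f\sqcup g)(0p):=0f(p)$ and $(f\sqcup g)(1p):=1g(p)$,
\item $(f\sqcap g)\langle p,q\rangle:=0f(p)\cup1g(q)$ and $(\bigsqcap_nf_n)\langle p_0,p_1,...\rangle:=\bigcup_n nf_n(p_n)$,
\item $(f\times g)\langle p,q\rangle:=\langle f(p),g(q)\rangle$,
\item $f^*(n\langle p_1,...,p_n\rangle):=n\langle f(p_1),...,f(p_n)\rangle$,
\item $\widehat f\langle p_0,p_1,...\rangle:=\langle f(p_0),f(p_1),...\rangle$.
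\end{enumerate}
Let $p-1$ be the finite or infinite sequence that results from deleting all zeros in $p$ and decreasing the other digits by one. The {\em completion} of $f$ from \cite{BG20} is the total problem
\[\overline f(p):=\begin{cases}\{q\in\Baire:q-1\in f(p-1)\}&\text{if }p-1\in\dom(f),\\ \Baire&\text{otherwise.}\end{cases}\]

By $\CC$ we denote the ordered set of all $\equiv$--degrees with an attached top element $\infty$. Its least element $1$ consists of the continuous problems. The subsets $\CC^*$, $\Cp$ and $\Cpt$ consist of $\infty$ and of the degrees with $f^*\equiv f$, with $\widehat f\equiv f$, and with $\overline f\equiv f\equiv\widehat f$, respectively. We have $\Cpt\In\Cp\In\CC^*\In\CC$, and we identify problems with their degrees.

A bounded lattice is a {\em Brouwer algebra} if $\{h:f\leq g\vee h\}$ has a least element for all $f,g$. It is a {\em Heyting algebra} if $\{h:g\wedge h\leq f\}$ has a greatest element $g\Rightarrow f$ for all $f,g$. We use the following results of \cite[Sections~3 and~4]{HP13}.

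\begin{fact}[Higuchi and Pauly]
\label{fact:lattices}
$\CC$, $\CC^*$ and $\Cp$ are lattices with infimum $\sqcap$. The supremum is $\sqcup$ in $\CC$, and it is $\times$ in $\CC^*$ and $\Cp$. Moreover, $(f\sqcap g)^*\equiv f^*\sqcap g^*$ for all $f,g$, and $\CC$ is a Heyting algebra.
\end{fact}

We have $\overline{f\times g}\leqW\overline f\times\overline g$ and $\overline{f\sqcap g}\leqW\overline f\sqcap\overline g$ \cite[Proposition~6.3]{BG20}. Hence $\Cpt$ is a sublattice of $\Cp$. Countably many oracles can be joined, so $\bigsqcap_nf_n$ is the infimum of the $f_n$ in $\CC$. It belongs to $\CC^*$ if all $f_n$ do, since $(\bigsqcap_nf_n)^*\leqW\bigsqcap_nf_n^*$.

If $f,g\in\CC^*$ and $g\sqcap h\leq f$, then $g\sqcap h^*\equiv(g\sqcap h)^*\leq f$. Hence $\CC^*$ is closed under $\Rightarrow$, and we obtain the following known consequence.

\begin{corollary}[Finite parallelization]
$\CC^*$ is a Heyting algebra.
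\end{corollary}

We call a total problem $f$ {\em antitone} if $p\leqT u$ implies $f(u)\In f(p)$. Such problems occur in the proof of \cite[Proposition~5.8]{BG20}. An example is $\MLR$, which maps $p$ to the set of binary sequences that are Martin-L\"of random relative to $p$.

\begin{lemma}[Antitone problems]
\label{lem:antitone}
If $f$ is antitone, then $\widehat{\overline f}\leqW f$. In particular, $f$ belongs to all four lattices.
\end{lemma}
\begin{proof}
Let $p=\langle p_0,p_1,...\rangle$ and $q\in f(p)$. If $p_n-1$ is infinite, then $p_n-1\leqT p$ and so $q\in f(p_n-1)$. Hence $\langle q+1,q+1,...\rangle$ is a solution of $\widehat{\overline f}$ on $p$.
\end{proof}

\section{Relativized Implications}
\label{sec:implications}

We now add an oracle to the multiplicative implication of \cite[Definition~7.1]{BG20}. In this section $g$ is assumed to have a computable instance. Every degree other than $\infty$ contains such a problem.

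\begin{definition}[Relativized implication]
For $z\in\Baire$ and $p\in\dom(f)$ let $(g\mimp_zf)(p)$ be the set of all $\langle n,k,q\rangle$ with $n,k\in\IN$ and $q\in\Baire$ such that
\[\varphi_k\langle z,p\rangle\in\dom(g)\quad\text{and}\quad\varphi_n\langle q,s\rangle\in f(p)\text{ for all }s\in g(\varphi_k\langle z,p\rangle).\]
\end{definition}

This set is non-empty, as $q$ may itself be an element of $f(p)$. The first two statements below are the relativizations of \cite[Propositions~7.9 and~7.11]{BG20}.

\begin{proposition}[Relativized deduction]
\label{prop:deduction}
For all problems $f,h$ and all $z,w\in\Baire$:
\begin{enumerate}
\item $f\leq^zg\times h$ implies $(g\mimp_zf)\leq h$,
\item $f\leq^z\widehat{\overline g}\times(g\mimp_zf)$,
\item $z\leqT w$ implies $(g\mimp_wf)\leq(g\mimp_zf)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $H$ and $K$ witness the reduction, with $K(p)=\langle K_0(p),K_1(p)\rangle$. Choose $k,n$ with $\varphi_k\langle z,p\rangle=K_0(p)$ and $\varphi_n\langle\langle z,p,t\rangle,s\rangle=H\langle p,\langle s,t\rangle\rangle$ whenever the right-hand sides are defined. Each $t\in h(K_1(p))$ yields the solution $\langle n,k,\langle z,p,t\rangle\rangle\in(g\mimp_zf)(p)$.

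(2) Given $p$, we simulate all computations $\varphi_k\langle z,p\rangle$, add one to each output digit, and insert zeros while we wait. This produces $u_k\in\Baire$ with $u_k-1=\varphi_k\langle z,p\rangle$ whenever the latter is defined. We ask for a solution $\langle s_0,s_1,...\rangle$ of $\widehat{\overline g}$ on $\langle u_0,u_1,...\rangle$ and for some $\langle n,k,q\rangle\in(g\mimp_zf)(p)$. Then $\varphi_n\langle q,s_k-1\rangle\in f(p)$.

(3) A G\"odel number $k$ for the oracle $z$ can be translated effectively into one for the oracle $w$.
\end{proof}

For $g\in\Cpt$ the problems $g\mimp_zf$ therefore belong to $\{h:f\leq g\times h\}$, and every member of this set lies above one of them. This yields a criterion for the existence of a continuous implication.

\begin{corollary}[Stabilization]
\label{cor:stabilization}
Let $g\in\Cpt$. Then $\{h\in\CC:f\leq g\times h\}$ has a least element if and only if the degree of $g\mimp_zf$ is constant on a Turing cone of oracles $z$.
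\end{corollary}
\begin{proof}
If $h$ is least, then $(g\mimp_zf)\equiv h$ for every $z$ that computes a reduction of $f$ to $g\times h$. Conversely, every cone contains such a $z$ for any given problem $h$ in the set. Hence the constant value is below all these $h$.
\end{proof}

\section{Slalom Problems}
\label{sec:slaloms}

Next we construct the independent tasks. We define powers of two $a_n,b_n$ recursively by
\[a_n:=2^n\prod_{j<n}b_j\quad\text{and}\quad b_n:=2a_n^3.\]
A {\em slalom} is a sequence $S=(S_n)_n$ of sets $S_n\In\{0,...,b_n-1\}$ with $|S_n|\leq a_n$. It is {\em $p$--c.e.} if $\{(n,v):v\in S_n\}$ is computably enumerable relative to $p$. We say that $q\in\Baire$ {\em avoids $S$ on} $X\In\IN$ if $q(n)<b_n$ and $q(n)\notin S_n$ hold for all but finitely many $n\in X$.

\begin{definition}[Slalom avoidance]
For $X\In\IN$ we define $\E_X:\Baire\mto\Baire$ by
\[\E_X(p):=\{q\in\Baire:q\text{ avoids every $p$--c.e.\ slalom on }X\}.\]
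\end{definition}

Each $\E_X(p)$ is closed under changes of finitely many digits. If $X\setminus Y$ is finite, then $\E_Y(p)\In\E_X(p)$.

\begin{lemma}[Upper bound]
\label{lem:MLR}
Each $\E_X$ is total and antitone, and $\E_X\leqW\E_\IN\leqW\MLR$.
\end{lemma}
\begin{proof}
Cut a binary sequence into consecutive blocks of lengths $\log_2b_n$ and read the $n$--th block as a number $q(n)<b_n$. For a $p$--c.e.\ slalom $S$ the events ``$q(n)\in S_n$'' are uniformly $p$--c.e.\ open and have measure at most $a_n/b_n\leq2^{-n}$. They form a Solovay test, so a sequence in $\MLR(p)$ lies in only finitely many of them \cite{DH10}. The remaining claims are immediate.
\end{proof}

The following proposition says that avoiding slaloms outside of $X$ is of no help on $X$. The slaloms in $\SS$ are not required to be effective in any sense.

\begin{proposition}[Separation]
\label{prop:separation}
Let $X\In\IN$ be infinite. There are slaloms $V^w$ for $w\in\Baire$ with the following properties.
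\begin{enumerate}
\item $V^w$ is enumerated by one fixed machine with oracles $w$ and $X$.
\item For every $w$, every infinite $Z\In X$ and every countable set $\SS$ of slaloms there is an $r\in\Baire$ that avoids each $S\in\SS$ on $\IN\setminus X$, and such that no $q\leqT\langle r,w\rangle$ avoids $V^w$ on $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T$ be the tree of all words $\tau$ such that for all $m<|\tau|$ we have $\tau(m)<b_m$, and $\tau(m)=0$ if $m\in X$. For $k\geq1$ we call $C\In T$ {\em $k$--closed} if the following rules hold for every $\tau\in T$, where $m=|\tau|$:
\begin{itemize}
\item if $m\in X$ and $\tau0\in C$, then $\tau\in C$;
\item if $m\notin X$ and at least $ka_m^2$ immediate successors of $\tau$ are in $C$, then $\tau\in C$.
\end{itemize}
Let $\cl_k(A)$ be the least $k$--closed superset of $A\In T$. The rules have finitely many premises, so $\cl_k(A)$ can be enumerated uniformly from $k$, $X$ and an enumeration of $A$. We need two observations.
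\begin{itemize}
\item[(a)] A $k$--closed set is $l$--closed for all $l\geq k$. The union of a $k$--closed and an $l$--closed set is $(k+l)$--closed.
\item[(b)] If $B$ is $k$--closed and $\rho\in\cl_k(A)\setminus B$, then there is a $\tau\in A\setminus B$ with $\rho\prefix\tau$.
\end{itemize}
Here (a) follows by counting successors. If (b) failed, then $B\cup\{\tau\in T:\rho\not\prefix\tau\}$ would be a $k$--closed superset of $A$ that omits $\rho$.

Let $A_{e,n,v}$ be the set of $\tau\in T$ such that $\Phi_e^{\tau,w}(n)$ halts with value $v$ and queries its first oracle only below $|\tau|$. For each $e\leq n$ and each $\rho\in T$ of length $n$ we search for some $v<b_n$ with $\rho\in\cl_{n+1}(A_{e,n,v})$. The first such $v$ that we find, if any, is enumerated into $V_n^w$. Then $|V^w_n|\leq(n+1)\prod_{j<n}b_j\leq a_n$. Hence $V^w$ is a slalom, and (1) holds.

For (2) let $S^0,S^1,...$ be a list of slaloms that includes $\SS$. The set $U_m:=\bigcup_{i<m}S^i_m$ has at most $ma_m<a_m^2$ elements. Therefore
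\[B_0:=\{\tau\in T:\tau(m)\in U_m\text{ for some }m<|\tau|\text{ with }m\notin X\}\]
is $1$--closed. A {\em condition} is a triple $(\sigma,B,k)$ such that $B\In T$ is $k$--closed, $\sigma\in T\setminus B$ and $k\leq2a_{|\sigma|}$. For $m\geq|\sigma|$ we then have $ka_m^2\leq b_m$, so every word of length $m$ in $T\setminus B$ has an immediate successor in $T\setminus B$. Hence $\sigma$ has extensions of every greater length in $T\setminus B$.

We build a sequence of conditions with increasing words and increasing sets. It starts with $(\varepsilon,B_0,1)$, where $\varepsilon$ is the empty word, and it has one step for each pair $(e,N)\in\IN^2$. Given $(\sigma,B,k)$, we choose $n\in Z$ with $n\geq\max\{e,N,|\sigma|,k\}$ and an extension $\rho\in T\setminus B$ of $\sigma$ of length $n$.

{\em Case 1: $\rho\in\cl_{n+1}(A_{e,n,v})$ for some $v<b_n$.} Then this holds for some $v\in V^w_n$. By (a) the set $B$ is $(n+1)$--closed, and by (b) some $\tau\in A_{e,n,v}\setminus B$ extends $\rho$. The next condition is $(\tau,B,k)$.

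{\em Case 2: otherwise.} We put
\[\tilde B:=B\cup\bigcup_{v<b_n}\cl_{n+1}(A_{e,n,v})\quad\text{and}\quad\tilde k:=k+(n+1)b_n.\]
By (a) the set $\tilde B$ is $\tilde k$--closed, and $\tilde k\leq2(n+1)b_n\leq2a_{n+1}$. Since $\rho\notin\tilde B$ and $n\in X$, we have $\rho0\notin\tilde B$. The next condition is $(\rho0,\tilde B,\tilde k)$.

Let $r\in\Baire$ be the union of the words in these conditions. The sets $B_0$ and $A_{e,n,v}$ are closed under extensions in $T$. Hence, once one of them is included in the set of a condition, it contains no prefix of $r$. For $B_0$ this shows that $r$ avoids every $S^i$ on $\IN\setminus X$. The step for $(e,N)$ provides an $n\geq N$ in $Z$ such that $\Phi_e^{r,w}(n)$ belongs to $V_n^w$, or is undefined, or is at least $b_n$. So no total $\Phi_e^{r,w}$ avoids $V^w$ on $Z$.
\end{proof}

If $w$ computes $X$, then $V^w$ is $w$--c.e. Taking $Z=X$ and all $w$--c.e.\ slaloms for $\SS$, we get the following.

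\begin{corollary}[Independence]
\label{cor:independence}
Let $X\leqT w$ be infinite. Then there is an $r\in\E_{\IN\setminus X}(w)$ such that no $q\leqT\langle r,w\rangle$ belongs to $\E_X(w)$.
\end{corollary}

We can now describe the order of the slalom problems completely.

\begin{proposition}[Order of slalom problems]
\label{prop:order}
For all $X,Y\In\IN$:
\begin{enumerate}
\item $\E_X\leq\E_Y$ if and only if $X\setminus Y$ is finite,
\item $\E_X\times\E_Y\equiv\E_{X\cup Y}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The backward direction is clear. Suppose that $D:=X\setminus Y$ is infinite and that $w$ computes $D$ as well as a reduction $H,K$ of $\E_X$ to $\E_Y$. Take $r$ from Corollary~\ref{cor:independence} for $D$ and $w$. Then $r\in\E_Y(K(w))$, and hence $H\langle w,r\rangle\in\E_X(w)\In\E_D(w)$. This contradicts the choice of $r$.

(2) Any element of $\E_{X\cup Y}\langle p_0,p_1\rangle$ lies in $\E_X(p_0)$ and in $\E_Y(p_1)$. Conversely, if $q_0\in\E_X(p)$ and $q_1\in\E_Y(p)$, then the sequence that agrees with $q_0$ on $X$ and with $q_1$ elsewhere lies in $\E_{X\cup Y}(p)$.
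\end{proof}

Thus $\mathcal P(\IN)/\mathrm{fin}$ embeds into $\Cpt$. Multi-valuedness matters here: Kihara \cite{Kih19} proved under determinacy that the continuous degrees of parallelizable single-valued functions are well-ordered.

In Corollary~\ref{cor:independence} the hard instance is the oracle itself. Later we need instances that are hard relative to an arbitrary oracle, but that do not reveal a given Turing jump.

\begin{proposition}[Hard instances that avoid a jump]
\label{prop:hard}
Let $X\In\IN$ be infinite and let $x,z\in\Baire$. Then there are $p,r\in\Baire$ such that
\begin{enumerate}
\item $x\leqT p$ and $x'\nleqT p$,
\item $r\in\E_{\IN\setminus X}\langle p,z\rangle$,
\item no $q\leqT\langle r,p,z\rangle$ belongs to $\E_X(p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $p=\langle x,s\rangle$ by finite extensions of $s$. For a finite or infinite sequence $\sigma$ let $S(\sigma)_n$ be the set of all $v$ such that $\langle n,v\rangle+1$ occurs in $\sigma$. We call $\sigma$ {\em admissible} if $S(\sigma)$ is a slalom. A {\em condition} is now a pair $(\sigma,F)$ of an admissible word and a finite set $F\In\IN$. Let $P(\sigma,F)$ be the computable set of all admissible words $\tau\sqsupseteq\sigma$ with $S(\tau)_n=S(\sigma)_n$ for all $n\in F$. The extensions of $(\sigma,F)$ are the conditions $(\tau,\tilde F)$ with $\tau\in P(\sigma,F)$ and $F\In\tilde F$.

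With the slaloms from Proposition~\ref{prop:separation} we write $V(s):=V^{\langle\langle x,s\rangle,z\rangle}$. For a word $\tau$ we put $V(\tau)_n:=\bigcap_{s\sqsupseteq\tau}V(s)_n$. These sets grow with $\tau$ and have at most $a_n$ elements, and Proposition~\ref{prop:separation}~(1) gives $V(s)_n=\bigcup_{\tau\prefix s}V(\tau)_n$.

We start with $(\varepsilon,\emptyset)$. At stage $e$ we append a zero to the current word and then perform the following two steps. In each step $(\sigma,F)$ denotes the current condition.

{\em Step 1.} If there are $\tau\in P(\sigma,F)$ and $m$ such that $\Phi_e^{x,\tau}(m)$ halts with a value different from $x'(m)$, then we pass to $(\tau,F)$. Otherwise we keep the condition. In the latter case there is an $m$ such that $\Phi_e^{x,\tau}(m)$ halts for no $\tau\in P(\sigma,F)$, because a search through $P(\sigma,F)$ would otherwise compute $x'$ from $x$. In both cases we have ensured $\Phi_e^{x,s}\neq x'$.

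{\em Step 2.} We choose $n\in X\setminus F$ with $S(\sigma)_n=\emptyset$ and set $\tau:=\sigma$. As long as there are $\rho\in P(\tau,F\cup\{n\})$ and $v\in V(\rho)_n\setminus S(\tau)_n$, we replace $\tau$ by $\rho$ followed by the digit $\langle n,v\rangle+1$. This preserves $S(\tau)_n\In V(\tau)_n$, and hence $\tau$ stays admissible and in $P(\sigma,F)$. Each round enlarges $S(\tau)_n$, so the process stops after at most $a_n$ rounds. We then pass to $(\tau,F\cup\{n\})$. This ensures $V(s)_n\In S(s)_n$.

Let $s$ be the union of the words constructed. Then (1) holds, and $S(s)$ is a $p$--c.e.\ slalom. The numbers chosen in Step~2 form an infinite set $Z\In X$. We apply Proposition~\ref{prop:separation} to $w:=\langle p,z\rangle$, to $Z$ and to the set of all $w$--c.e.\ slaloms. The resulting $r$ satisfies (2). Every $q\in\E_X(p)$ avoids $S(s)$ on $X$ and therefore avoids $V^w=V(s)$ on $Z$. This proves (3).
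\end{proof}

\section{The Missing Brouwer Implication}
\label{sec:Brouwer}

For $y\in\Baire$ let $X_y\In\IN$ be the set of codes of the prefixes of $y$. Then $X_y$ is infinite and computable from $y$, and $X_x\cap X_y$ is finite for $x\neq y$.

\begin{definition}[Locked tasks]
For $x,p\in\Baire$ we define
\begin{enumerate}
\item $\ALL(p):=\bigcap\{\E_{X_y}(p):y\leqT p\}$,
\item $\KEY(p):=\bigcap\{\E_{X_y}(p):y'\leqT p\}$,
\item $\REST_x(p):=\bigcap\{\E_{X_y}(p):y\leqT p\text{ and }y\neq x\}$.
\end{enumerate}
An empty intersection is understood as $\Baire$.
\end{definition}

All three sets include $\E_\IN(p)$, so these problems are total and Weihrauch reducible to $\MLR$. They are antitone and hence belong to $\Cpt$. The quantifiers over $y$ can be replaced by quantifiers over G\"odel numbers. Thus their graphs are arithmetical, relative to $x$ in the case of $\REST_x$.

With the oracle $x'$ we can hand task $x$ over to $\KEY$.

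\begin{lemma}[Unlocking a task]
\label{lem:unlock}
$\ALL\leq^{x'}\KEY\times\REST_x$ for every $x\in\Baire$.
\end{lemma}
\begin{proof}
Given $p$, we ask for $q_0\in\KEY\langle x',p\rangle\In\E_{X_x}(p)$ and for $q_1\in\REST_x(p)$. Let $q$ agree with $q_0$ on $X_x$ and with $q_1$ elsewhere. Then $q\in\E_{X_x}(p)$. For $y\neq x$ the sequences $q$ and $q_1$ agree almost everywhere on $X_y$. Hence $q\in\ALL(p)$.
\end{proof}

With the oracle $x$ alone, task $x$ remains part of the implication.

\begin{lemma}[Locked tasks remain]
\label{lem:locked}
$(\KEY\mimp_x\ALL)\not\leq\REST_x$ for every $x\in\Baire$.
\end{lemma}
\begin{proof}
Suppose that $z$--computable $H,K$ witness such a reduction. We take $p$ and $r$ from Proposition~\ref{prop:hard} for $X_x$, $x$ and $z$. For $y\neq x$ the set $X_y$ is almost contained in $\IN\setminus X_x$. Consequently,
\begin{equation}
\label{eq:r}
r\in\E_{X_y}(u)\quad\text{for all }y\neq x\text{ and all }u\leqT\langle p,z\rangle.
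\end{equation}
In particular $r\in\REST_x(K(p))$, and so
\[\langle n,k,q\rangle:=H\langle p,r\rangle\in(\KEY\mimp_x\ALL)(p).\]
Since $x\leqT p$, the point $u:=\varphi_k\langle x,p\rangle$ is computable from $p$. Hence $x'\nleqT u$, and (\ref{eq:r}) shows $r\in\KEY(u)$. By the definition of the implication we obtain
\[\varphi_n\langle q,r\rangle\in\ALL(p)\In\E_{X_x}(p).\]
This point is computable from $\langle r,p,z\rangle$, contrary to Proposition~\ref{prop:hard}~(3).
\end{proof}

By Lemma~\ref{lem:unlock} and Proposition~\ref{prop:deduction}~(1) we have $(\KEY\mimp_{x'}\ALL)\leq\REST_x$. Together with Lemma~\ref{lem:locked} and Proposition~\ref{prop:deduction}~(3), this shows that the criterion of Corollary~\ref{cor:stabilization} fails at every oracle.

\begin{corollary}[Strict descent]
$(\KEY\mimp_{x'}\ALL)<(\KEY\mimp_x\ALL)$ for every $x\in\Baire$.
\end{corollary}

Since the problems $\REST_x$ lie in $\Cpt$, the same example covers all three lattices with supremum $\times$.

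\begin{theorem}[No Brouwer algebras]
\label{thm:Brouwer}
None of $\CC^*$, $\Cp$ and $\Cpt$ is a Brouwer algebra. More precisely, in none of them does $\{h:\ALL\leq\KEY\times h\}$ have a least element.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unlock} the set contains every $\REST_x$. A least element $h$ would thus be a problem with $h\leq\REST_x$ for all $x$. Choose $x$ with $\ALL\leq^x\KEY\times h$. Then Proposition~\ref{prop:deduction}~(1) yields $(\KEY\mimp_x\ALL)\leq h\leq\REST_x$, which contradicts Lemma~\ref{lem:locked}.
\end{proof}

For the rest of the article we fix a partition of $\IN$ into infinite computable sets $Y_\infty,Y_0,Y_1,...$. The lattice $\CC$ has the supremum $\sqcup$, and a simpler argument suffices for it.

\begin{proposition}[The unparallelized case]
$\CC$ is not a Brouwer algebra.
\end{proposition}
\begin{proof}
Let $\nu(t)$ be the least $n$ with $t(n)\neq0$, and let $\nu(t):=\infty$ if there is none. We define
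\[f\langle t,p\rangle:=\E_{Y_{\nu(t)}}(p),\quad g:=\E_{\IN\setminus Y_\infty},\quad h_n:=\E_{\IN\setminus(Y_0\cup...\cup Y_n)}.\]
Testing whether $\nu(t)\leq n$ gives $f\leq g\sqcup h_n$ for every $n$. Now let $f\leq^wg\sqcup h$. By Corollary~\ref{cor:independence} for $Y_\infty$, the reduction cannot call $g$ on the instance $\langle000...,w\rangle$, so it calls $h$. By continuity there is an $n$ such that it calls $h$ on all instances $\langle0^n111...,w|_np\rangle$. Since $w|_np$ and $p$ have the same Turing degree, $\E_{Y_n}\leq h$. Proposition~\ref{prop:order} implies $h\not\leq h_n$. Hence there is no least $h$ with $f\leq g\sqcup h$.
\end{proof}

\section{The Missing Heyting Implication}
\label{sec:Heyting}

A parallelizable problem that lies above countably many problems can solve all of them simultaneously. We show that this is incompatible with the existence of a Heyting implication.

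\begin{theorem}[No Heyting algebras]
\label{thm:Heyting}
Neither $\Cp$ nor $\Cpt$ is a Heyting algebra.
\end{theorem}
\begin{proof}
We put $g:=\E_{Y_\infty}$ and
\[f(p):=\{\langle s_0,s_1,...\rangle:s_n\in0\E_{Y_\infty}(p)\cup1\E_{Y_n}(p)\text{ for all }n\in\IN\}.\]
Both problems are antitone and hence in $\Cpt$. We have $g\sqcap\E_{Y_n}\leq f$ for every $n\in\IN$: on the instance $\langle p_0,p_1\rangle$ we return the $n$--th component of an element of $f\langle p_0,p_1\rangle$.

Suppose that, in one of the two lattices, $h$ is the greatest element with $g\sqcap h\leq f$. Then $\E_{Y_n}\leq h$ for all $n\in\IN$. Consider $d(p):=\bigcap_{n\in\IN}\E_{Y_n}(p)$. Given $q_n\in\E_{Y_n}(p)$ for all $n$, any sequence that agrees with $q_n$ on $Y_n$ for each $n$ belongs to $d(p)$. Joining the oracles of the reductions $\E_{Y_n}\leq h$, we obtain $d\leq\widehat h\equiv h$; for $h=\infty$ the conclusion $d\leq h$ is trivial. Hence $g\sqcap d\leq f$, say via $w$--computable $H,K$.

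We consider the instance $p:=\langle w,w\rangle$ of $g\sqcap d$ and note that $K(p)\leqT w$. Take $r$ from Corollary~\ref{cor:independence} for $Y_\infty$ and $w$. Then $s:=\langle1r,1r,...\rangle\in f(K(p))$. By the choice of $r$ the output $H\langle p,s\rangle$ is not in $0g(w)$, so its first digit is $1$. By continuity there is an $N\in\IN$ such that this digit is determined by $p$ and the first $N$ digits of the components $s_0,...,s_{N-1}$ of $s$.

Now take $\tilde r$ from Corollary~\ref{cor:independence} for $Y_N$ and $w$. Finite changes do not affect its properties, so we can assume $\tilde r|_N=r|_N$. Let $\tilde s=\langle\tilde s_0,\tilde s_1,...\rangle$ with $\tilde s_N:=0\tilde r$ and $\tilde s_n:=1\tilde r$ for $n\neq N$. The sets $Y_\infty$ and $Y_n$ with $n\neq N$ are disjoint from $Y_N$, so $\tilde s\in f(K(p))$. By the choice of $N$ we get $H\langle p,\tilde s\rangle=1q$ for some $q\in d(w)\In\E_{Y_N}(w)$. But $q\leqT\langle\tilde r,w\rangle$, which contradicts the choice of $\tilde r$.
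\end{proof}

The problems $\ALL$, $\KEY$, $\REST_x$ and $f$, $g$, $\E_{Y_n}$ that witness Theorems~\ref{thm:Brouwer} and \ref{thm:Heyting} are total, have Borel graphs and are reducible to $\MLR$. The proofs therefore apply unchanged in smaller lattices.

\begin{corollary}[Localization]
Theorems~\ref{thm:Brouwer} and \ref{thm:Heyting} remain true if each lattice is replaced by any of its sublattices that contains all its degrees of total Borel problems below $\MLR$. In particular, they hold for every interval $[1,v]$ with $\MLR\leq v$.
\end{corollary}

\section{The Logic of the Two Heyting Algebras}
\label{sec:logic}

In this section $\LL$ is $\CC$ or $\CC^*$, and $\vee$ is its supremum. For $u\leq v$ in $\LL$ the interval $[u,v]$ is a Heyting algebra with the implication $(f\Rightarrow g)\sqcap v$. Its {\em theory} $\Th[u,v]$ consists of the propositional formulas that take the top value $v$ under all valuations. We use two standard facts. For arbitrary $u,v$ the map $f\mapsto f\sqcap v$ is a Heyting homomorphism from $[u,\infty]$ to $[u\sqcap v,v]$. For $u\leq v\leq\tilde v$ it maps $[u,\tilde v]$ homomorphically onto $[u,v]$, so that $\Th[u,\tilde v]\In\Th[u,v]$.

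We call $g$ a {\em tail problem} if each $g(p)$ is closed under changes of finitely many digits. This is a special case of the densely realized problems of \cite{BHK17}.

\begin{lemma}[Tail problems are prime]
\label{lem:prime}
Let $g$ be a tail problem. If $\bigsqcap_nf_n\leq g$, then $f_n\leq g$ for some $n$. The same holds for finite infima.
\end{lemma}
\begin{proof}
Suppose that $f_n\not\leq g$ for all $n$. Then there are $p_n\in\dom(f_n)$ such that no restriction of $f_n$ to a neighborhood of $p_n$ is reducible to $g$. Otherwise $\dom(f_n)$ would be covered by disjoint cylinders on each of which $f_n$ is reducible to $g$, and these reductions would combine to a continuous one.

Let $H,K$ witness $\bigsqcap_nf_n\leq g$, let $p:=\langle p_0,p_1,...\rangle$ and let $s\in g(K(p))$. The first digit $n$ of $H\langle p,s\rangle$ is determined by a prefix of $p$ and a prefix $\sigma$ of $s$. Given $u\in\dom(f_n)$ sufficiently close to $p_n$, let $\tilde p$ result from $p$ by replacing $p_n$ with $u$. We ask for an element of $g(K(\tilde p))$ and overwrite its beginning with $\sigma$. The result $\tilde s$ is still in $g(K(\tilde p))$, and so $H\langle\tilde p,\tilde s\rangle\in nf_n(u)$. This reduces $f_n$ to $g$ on a neighborhood of $p_n$, a contradiction. Finite infima are covered by repeating a problem.
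\end{proof}

For $I\In\IN$ we define a tail problem $m_I\in\LL$ as follows. If $\LL=\CC^*$, then $m_I:=\E_X$ with $X=\bigcup_{i\in I}Y_i$. If $\LL=\CC$, then $m_I(ip):=\E_{Y_i}(p)$ for $i\in I$ and $m_I(ip):=\Baire$ for $i\notin I$. In both cases $m_\emptyset\equiv1$ and $m_I\leq\MLR$, and
\begin{equation}
\label{eq:m}
m_I\vee m_J\equiv m_{I\cup J},\qquad m_I\leq m_J\iff I\In J.
\end{equation}
This follows from Proposition~\ref{prop:order}, since $i\in I\setminus J$ implies $\E_{Y_i}\leq m_I$ and $m_J\leq\E_{\IN\setminus Y_i}$.

Given $\Omega\In\IN$, we write $M_\sigma:=m_{\Omega\setminus\sigma}$ for finite $\sigma\In\Omega$. Then $M_\sigma\vee M_\tau\equiv M_{\sigma\cap\tau}$, and $M_\tau\leq M_\sigma$ holds if and only if $\sigma\In\tau$. A {\em complex} is a finite non-empty family $\Delta$ of finite subsets of $\Omega$ that is closed under subsets. We regard it as a Kripke frame under inclusion, and we put $u_\Delta:=\bigsqcap_{\sigma\in\Delta}M_\sigma$.

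\begin{lemma}[Transfer of countermodels]
\label{lem:transfer}
Suppose that a formula $A$ fails at $\sigma\in\Delta$ in some Kripke model on a complex $\Delta$. If $v\in\LL$ and $v\not\leq M_\sigma$, then $A\notin\Th[u_\Delta\sqcap v,v]$.
\end{lemma}
\begin{proof}
For an upward closed $U\In\Delta$ let $\iota(U):=\bigsqcap_{\tau\in\Delta\setminus U}M_\tau$, where the empty infimum is $\infty$. By Lemma~\ref{lem:prime} we have, for $\tau\in\Delta$,
\[\iota(U)\leq M_\tau\iff\tau\notin U.\]
We claim that $\iota$ is a Heyting homomorphism from the upward closed sets to $[u_\Delta,\infty]$. It clearly preserves the bounds and infima. By distributivity $\iota(U)\vee\iota(W)$ is the infimum of all $M_{\rho\cap\tau}$ with $\rho\in\Delta\setminus U$ and $\tau\in\Delta\setminus W$. These intersections are exactly the members of $\Delta\setminus(U\cup W)$, so suprema are preserved.

By Lemma~\ref{lem:prime} the implication $f\Rightarrow M_\tau$ equals $\infty$ if $f\leq M_\tau$, and it equals $M_\tau$ otherwise. Implication commutes with infima in its second argument. Hence
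\[\iota(U)\Rightarrow\iota(W)\ \equiv\bigsqcap_{\tau\in U\setminus W}M_\tau.\]
This infimum does not change if we close $U\setminus W$ downwards. The complement of that closure is the Kripke implication from $U$ to $W$, which proves the claim.

Let $U$ be the set of points at which $A$ holds in the given model. We compose its valuation with $\iota$ and with $f\mapsto f\sqcap v$. Then $A$ takes the value $\iota(U)\sqcap v\leq M_\sigma$, and this value differs from $v$.
\end{proof}

We recall that intuitionistic logic is the logic of all finite rooted posets. {\em Jankov logic}, its extension by $\neg A\vee\neg\neg A$, is the logic of those finite rooted posets that have a greatest element. Moreover, Kripke models can be pulled back along p-morphisms, with preservation of truth at each point \cite{CZ97}. The passage from a poset to its chains that we use below is the nerve construction, which is applied for a similar purpose in \cite{BMMP18}.

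\begin{theorem}[Theories]
\label{thm:logic}
Let $\LL$ be $\CC$ or $\CC^*$.
\begin{enumerate}
\item $\Th[1,v]$ is Jankov logic for all $v\in\LL$ with $\MLR\leq v$. In particular, the theory of $\LL$ is Jankov logic.
\item There is a total Borel problem $u\leq\MLR$ in $\LL$ such that $\Th[u,v]$ is intuitionistic logic for all $v\in\LL$ with $\MLR\leq v$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:prime} the least element $1\equiv m_\emptyset$ is prime. Hence the negation of each element of $\LL$ is $1$ or $\infty$. So $\LL$, and with it $[1,v]$, satisfies Jankov logic.

Conversely, let $A$ fail at the root of a finite poset $P$ with a greatest element. We identify $P$ without its root with a finite set $\Omega\In\IN$, and we let $\Delta$ be the power set of $\Omega$. We map $\emptyset$ to the root, each non-empty chain to its maximum, and all other sets to the greatest element. This map is monotone. If the image of $\sigma$ is strictly below $j\in P$, then $\sigma$ is a chain and $\sigma\cup\{j\}$ is mapped to $j$. So we have a p-morphism, and $A$ fails at $\emptyset$ in a model on $\Delta$. Here $u_\Delta\equiv M_\Omega\equiv1$. Moreover, $v\not\leq M_\emptyset=m_\Omega$ by (\ref{eq:m}), since $m_\IN\leq v$. Lemma~\ref{lem:transfer} gives $A\notin\Th[1,v]$.

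(2) Now let $\Omega:=\IN$. We list all finite rooted posets up to isomorphism as $P_0,P_1,...$, on pairwise disjoint subsets of $\IN$. Let $j_k$ be the root of $P_k$, let $\Delta_k$ be the complex of all chains of $P_k$, and let $\Gamma:=\bigcup_k\Delta_k$. We define the total Borel problems
\[u:=\bigsqcap_{\sigma\in\Gamma}M_\sigma\quad\text{and}\quad v_k:=\bigsqcap_{\sigma\in\Gamma,\ j_k\notin\sigma}M_\sigma.\]
They belong to $\LL$, and they satisfy $u\equiv u_{\Delta_k}\sqcap v_k$ and $v_k\leq M_\emptyset\leq\MLR$. Lemma~\ref{lem:prime} shows $v_k\not\leq M_{\{j_k\}}$.

If $A$ is not intuitionistically valid, then it fails at the root of some $P_k$. The chains that contain $j_k$ form the cone above $\{j_k\}$ in $\Delta_k$, and the maximum is a p-morphism from this cone onto $P_k$. We pull the model back and make all variables false outside of the cone. Then $A$ fails at $\{j_k\}$, and Lemma~\ref{lem:transfer} gives $A\notin\Th[u,v_k]$. Since $v_k\leq v$, we conclude $A\notin\Th[u,v]$. The converse inclusion holds in every Heyting algebra.
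\end{proof}

\section{Conclusion}

The classification begun in \cite{HP13} is now complete. None of the four continuous lattices is a Brouwer algebra, and exactly $\CC$ and $\CC^*$ are Heyting algebras. Completion and parallelization provide an implication for each fixed oracle, but these implications need not stabilize as the oracle grows, even for arithmetical problems below $\MLR$.

Corollary~\ref{cor:stabilization} still applies to individual pairs of problems. It would be interesting to find a natural class of complete parallelizable problems within which stabilization always occurs. We also do not know whether the lower bound $u$ in Theorem~\ref{thm:logic} can be replaced by a familiar problem, for instance whether the cone above weak K\H{o}nig's lemma in $\CC$ has intuitionistic logic as its theory.

\begin{thebibliography}{99}

\bibitem{AKLS04}
K.~Ambos-Spies, B.~Kjos-Hanssen, S.~Lempp and T.~A. Slaman.
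Comparing DNR and WWKL.
{\em J. Symb. Log.} 69 (2004), 1089--1104.

\bibitem{BMMP18}
N.~Bezhanishvili, V.~Marra, D.~McNeill and A.~Pedrini.
Tarski's theorem on intuitionistic logic, for polyhedra.
{\em Ann. Pure Appl. Logic} 169 (2018), 373--391.

\bibitem{BG11}
V.~Brattka and G.~Gherardi.
Weihrauch degrees, omniscience principles and weak computability.
{\em J. Symb. Log.} 76 (2011), 143--176.

\bibitem{BG20}
V.~Brattka and G.~Gherardi.
Weihrauch goes Brouwerian.
{\em J. Symb. Log.} 85 (2020), 1614--1653. Numbering as in arXiv:1809.00380.

\bibitem{BGP21}
V.~Brattka, G.~Gherardi and A.~Pauly.
Weihrauch complexity in computable analysis.
In {\em Handbook of Computability and Complexity in Analysis}, Springer, 2021, 367--417.

\bibitem{BHK17}
V.~Brattka, M.~Hendtlass and A.~P. Kreuzer.
On the uniform computational content of computability theory.
{\em Theory Comput. Syst.} 61 (2017), 1376--1426.

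\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
{\em Modal Logic}. Oxford Logic Guides 35, Oxford University Press, 1997.

\bibitem{DH10}
R.~G. Downey and D.~R. Hirschfeldt.
{\em Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{GS93}
M.~Goldstern and S.~Shelah.
Many simple cardinal invariants.
{\em Arch. Math. Logic} 32 (1993), 203--221.

\bibitem{HP13}
K.~Higuchi and A.~Pauly.
The degree structure of Weihrauch reducibility.
{\em Log. Methods Comput. Sci.} 9(2:02) (2013), 1--17.

\bibitem{KM17}
M.~Khan and J.~S. Miller.
Forcing with bushy trees.
{\em Bull. Symb. Log.} 23 (2017), 160--180.

\bibitem{Kih19}
T.~Kihara.
Topological reducibilities for discontinuous functions and their structures.
arXiv:1906.10573, 2019.

\bibitem{KL09}
M.~Kumabe and A.~E.~M. Lewis.
A fixed-point-free minimal degree.
{\em J. London Math. Soc.} 80 (2009), 785--797.

\bibitem{NP18}
E.~Neumann and A.~Pauly.
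A topological view on algebraic computation models.
{\em J. Complexity} 44 (2018), 1--22.

\bibitem{Skv88}
E.~Z. Skvortsova.
A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice.
{\em Sibirsk. Mat. Zh.} 29 (1988), 171--178.

\bibitem{Sor91}
A.~Sorbi.
Embedding Brouwer algebras in the Medvedev lattice.
{\em Notre Dame J. Formal Logic} 32 (1991), 266--275.

\end{thebibliography}

\end{document}
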